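\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}

\title[A Weyl Law for the Causal Propagator]{A Weyl Law for the Causal Propagator in \\ Globally Hyperbolic Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The causal propagator of the Klein-Gordon field is studied as an operator on a bounded region of a globally hyperbolic space-time. Its eigenvalues are shown to obey the Weyl law conjectured by Jones and Yazdi, in every dimension and for regions of arbitrary shape. Remainder estimates and the phase-space distribution of the eigenfunctions are derived. An explicit example shows that the remainder obtained for slabs is optimal.
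\end{abstract}

\tableofcontents

\section{Introduction}
The oldest result of spectral geometry is Weyl's law, by which the high eigenvalues of a drum reveal its dimension and its volume~\cite{weyl}. In Lorentzian signature, one must first decide which operator is to replace the Laplacian. For Dirac fields on surfaces, Finster and M\"uller~\cite{FM} work with the signature operator of~\cite{FR}, which expresses a space-time integral in terms of the conserved inner product on the solutions. For scalar fields, quantum field theory singles out the causal propagator. Jones and Yazdi~\cite{JY} recently conjectured that its eigenvalues are counted by a volume in the space of light rays. We prove this conjecture by carrying the idea of the signature operator over to the scalar field.

We first explain the problem in Minkowski space, where it can be understood from wave packets (Section~\ref{secmink}). The general conjecture is formulated in Section~\ref{secconj}, and our results are described in Section~\ref{secsum}. Section~\ref{secout} discusses the origin of the methods and the questions that remain.

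\subsection{Regions of Minkowski Space} \label{secmink}
Consider the Klein-Gordon equation in~$\R^{1,n}$. Its {\em causal propagator}~$\Delta$ is the advanced minus the retarded Green's operator, and~$i\Delta$ is the commutator of the quantized field. For a bounded region~$\Omega$ we set
\begin{equation} \label{Kdef}
K_\Omega = \chi_\Omega \, i\Delta \, \chi_\Omega \qquad \text{on } L^2(\Omega) \:.
\end{equation}
This operator is compact and self-adjoint, and its non-zero eigenvalues form pairs~$\pm\lambda_j$ with~$\lambda_1 \geq \lambda_2 \geq \cdots > 0$. Its positive part is the two-point function of the Sorkin-Johnston state~\cite{johnston, AAS}, and its eigenvalues serve as a covariant cutoff for entanglement entropy~\cite{SY}. We ask how the counting function
\[ N(\lambda) = \# \{ j : \lambda_j > \lambda \} \]
behaves as~$\lambda \searrow 0$.

The solutions of the field equation carry two inner products,
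\begin{equation} \label{products}
i \int_{\R^n} \big( \overline{\phi}\, \partial_t \phi' - \overline{\partial_t \phi}\, \phi' \big)\, dx
\qquad \text{and} \qquad \int_\Omega \overline{\phi}\, \phi' \, dt\, dx \:.
\end{equation}
The first is conserved in time but indefinite. The second depends on~$\Omega$. Following~\cite{FM}, we represent the second by an operator with respect to the first. This operator has the same non-zero eigenvalues as~$K_\Omega$, but it acts on initial data.

Now take a wave packet of positive frequency which starts at~$x$ with a large momentum~$\xi$, normalized in the first product. Its spatial $L^2$-norm squared is about~$1/(2|\xi|)$, and it follows the light ray in the direction~$\omega = \xi/|\xi|$. If this ray spends the time~$\mathfrak{t}(x,\omega)$ in~$\Omega$, the second product is about
\[ \ell(x,\xi) = \frac{\mathfrak{t}(x,\omega)}{2|\xi|} \:. \]
Allotting the phase-space volume~$(2\pi)^n$ to each packet, one expects that
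\begin{equation} \label{cmink}
N(\lambda) \sim c(\Omega)\, \lambda^{-n} \:, \qquad
c(\Omega) = \frac{1}{n\,(4\pi)^n} \int_{\R^n} \int_{S^{n-1}} \mathfrak{t}(x,\omega)^n \, d\omega \, dx \:.
\end{equation}
This argument ignores the coupling of positive and negative frequencies, as well as the scattering of the packets at the boundary of~$\Omega$. Both effects must be controlled in a proof.

\subsection{Curved Space-Times and the Conjecture} \label{secconj}
Let~$(\M,g)$ be a smooth globally hyperbolic space-time of dimension~$n+1 \geq 2$ and signature~$(+,-,\ldots,-)$, with volume measure~$\mu$. Let~$\Delta$ be the causal propagator of~$\Box_g + V$, where~$V$ is smooth and real (see~\cite{BGP}). This covers every mass and every curvature coupling. By a {\em region} we mean any relatively compact Borel set~$\Omega \subset \M$, and we define~$K_\Omega$ and~$N(\lambda)$ as before. If~$\Omega$ is open and causally convex, it is itself a globally hyperbolic space-time, and~$K_\Omega$ is~$i$ times its own causal propagator.

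Consider the inextendible future-directed null geodesics~$\gamma(\alpha)$ with an affine parameter, given up to translations of~$\alpha$. Each of them meets a spacelike Cauchy surface~$\Sigma$ at one point~$x$, where it defines the covector~$\xi = -g(\dot\gamma, \cdot)|_{T_x\Sigma}$. This identifies the space of these geodesics with~$T^*\Sigma \setminus 0$. The Liouville measure~$dx\, d\xi$, denoted by~$\vol$, does not depend on~$\Sigma$. We set
\begin{equation} \label{elldef}
\ell(\gamma) = \frac12 \int \chi_\Omega(\gamma(\alpha))\, d\alpha \:, \qquad
c(\Omega) = (2\pi)^{-n} \vol \{ \ell > 1 \} \:.
\end{equation}
Since~$\ell$ is homogeneous of degree~$-1$ in~$\xi$, we have~$(2\pi)^{-n} \vol\{\ell > \lambda\} = c(\Omega) \lambda^{-n}$.

The conjecture in~\cite{JY} states that this volume gives~$N(\lambda)$ asymptotically, so that the spectral density is~$n\, c(\Omega)\, \lambda^{-n-1}$. It also states, less formally, that the eigenfunctions are associated with null geodesics, the eigenvalue being~$\ell(\gamma)$. We read the ``compact'' space-times of~\cite{JY} as closures of regions in the above sense, as is the case in all the examples given there.

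To our knowledge, the asymptotics was previously known only where~$K_\Omega$ can be diagonalized explicitly. These cases are the two-dimensional flat diamond~\cite{diamond}, ultrastatic slabs~\cite{FV} and the de Sitter slabs treated in~\cite{JY}. For diamonds in three and four dimensions, the evidence in~\cite{JY} is numerical.

\subsection{Summary of Results} \label{secsum}
Our main result is that the conjectured law holds for {\em every} region (Theorem~\ref{thmweyl}),
\[ \lim_{\lambda \searrow 0} \lambda^n\, N(\lambda) = c(\Omega) \:. \]
Nothing is assumed on the boundary of~$\Omega$, on caustics or on the topology of~$\M$.

The same theorem gives the remainder~$O(\lambda^{-n+\kappa})$ with some~$\kappa>0$ under a mild condition on the boundary. This condition holds for all open causally convex regions, in particular for causal diamonds. For a {\em slab} between two compact Cauchy surfaces of a foliation, we obtain (Theorem~\ref{thmslab})
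\[ N(\lambda) = c(\Omega)\, \lambda^{-n} + O(\lambda^{1-n}) \:, \]
and this remainder cannot be improved (Example~\ref{exsphere}). These estimates justify the conjectured spectral density on short intervals (Corollary~\ref{cordensity}). It follows that the spectrum determines the dimension and, for surfaces, the volume (Proposition~\ref{prpcoeff}).

Finally, we prove a precise version of the statement on the eigenfunctions (Theorem~\ref{thmeigen}). Those with eigenvalue near~$\lambda$ together fill out the set of null geodesics with~$\ell$ near~$\lambda$, with an explicit density. Some averaging is necessary here, because in Example~\ref{exsphere} with~$n=1$ no sequence of eigenfunctions concentrates on a single geodesic.

\subsection{Related Methods and Outlook} \label{secout}
Two ideas are taken from~\cite{FM}: the passage to an operator on initial data, and the control of a Hilbert-Schmidt norm by the space-time volume. The second is what allows us to treat rough regions. A bosonic signature operator, defined through an integration over the mass, appears in~\cite{FMuch}.

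For smooth weights, our operator is essentially the Gramian of control theory. Its pseudodifferential structure is known from Dehman and Lebeau~\cite{DL} and Laurent and L\'eautaud~\cite{LL}, and Proposition~\ref{prpsmooth} is a version of their results for time-dependent metrics. The separation of frequencies is the one used to construct Hadamard states~\cite{GW}. Extending spectral asymptotics by approximation in a weak Schatten class is the method of Birman and Solomyak~\cite{BiSo}. A different Lorentzian Weyl law, also phrased on the space of null geodesics, was proved by Strohmaier and Zelditch~\cite{SZ} for the generator of time translations in stationary space-times.

We do not determine the best exponent~$\kappa$ for causal diamonds. Nor do we treat the discrete propagators on causal sets which are used for the numerics in~\cite{JY}.

\section{The Signature Operator of the Scalar Field}
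\subsection{Reduction to a Compact Cauchy Surface}
By~\cite{BS}, any spacelike Cauchy surface~$\Sigma$ is the level~$t=0$ of a splitting
\begin{equation} \label{split}
\M = \R \times \Sigma \:, \qquad g = \beta^2\, (dt^2 - g_t) \:,
\end{equation}
where~$\beta>0$ is smooth and all levels are Cauchy surfaces. We call~$\Omega$ a {\em slab} if~$\Omega = (t_0,t_1) \times \Sigma$ for such a splitting with compact~$\Sigma$.

\begin{Lemma} \label{lemmareduce}
There are a closed manifold~$X$, a compact interval~$I \ni 0$, a metric~$\tilde g = dt^2 - g_t$ and a potential~$\tilde V$ on~$\R \times X$ with the following properties. Up to its kernel, $K_\Omega$ is unitarily equivalent to
\[ K_f = f^{1/2}\, i\tilde\Delta\, f^{1/2} \quad \text{on } L^2(Z)\:, \qquad Z = I \times X \:, \qquad f = \beta^2 \chi_\Omega \leq 1 \:. \]
The null geodesics meeting~$\Omega$ and their Liouville measure are unchanged, and~$\ell$ becomes~$\ell_f = \frac12 \int f\, d\tilde\alpha$. For a slab one can take~$Z = \overline{\Omega}$.
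\end{Lemma}
\begin{proof}
Let~$\mathscr{C}$ be a compact neighborhood of~$\overline\Omega$, and let~$I$ contain~$0$ and~$t(\mathscr{C})$ in its interior. The part of~$J^+(\mathscr{C}) \cup J^-(\mathscr{C})$ in~$I \times \Sigma$ is compact. It therefore lies in~$I \times \Sigma'$ with~$\Sigma' \subset \Sigma$ open and relatively compact. Let~$X$ be the double of a smooth compact domain containing~$\overline{\Sigma'}$ in its interior. We extend~$\beta$, $g_t$ and~$V$ from~$I \times \overline{\Sigma'}$ to~$\R \times X$. The new space-time is globally hyperbolic because~$X$ is compact.

For times in~$I$, the advanced and retarded solutions with source in~$\mathscr{C}$ are supported in~$I \times \Sigma'$. By uniqueness, they agree with those of the new space-time. The null geodesics through~$\mathscr{C}$ agree for these times as well. For a slab this step is not needed: we take~$X=\Sigma$ and~$I=[t_0,t_1]$, translating~$t$ if necessary.

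Multiplying~$t$ by a large constant, we arrange that~$\beta \leq 1$ on~$Z$. For a suitable smooth real~$\tilde V$,
\[ \Box_g + V = \beta^{-\frac{n+3}{2}}\, (\Box_{\tilde g} + \tilde V)\, \beta^{\frac{n-1}{2}} \:. \]
Hence the unitary map~$u \mapsto \beta^{(n+1)/2} u$ takes~$\Delta$ to~$\beta \tilde\Delta \beta$. The null bicharacteristics of the two metrics are the same curves in the cotangent bundle, with~$d\alpha = \beta^2 d\tilde\alpha$.
\end{proof}

From now on we work on~$Z$ and drop the tildes. A {\em weight} is a Borel function~$f : Z \to [0,1]$. We write~$N_f$ for the counting function of~$K_f$ and set~$c(f) = (2\pi)^{-n} \vol\{\ell_f > 1\}$. Unless stated otherwise, constants~$C$ depend only on~$Z$, $g$ and~$V$.

Let~$|\xi|_t$ be the norm given by~$g_t$. Its Hamiltonian flow~$\Phi_t(x,\xi) = (x(t), \xi(t))$ describes the null geodesics, with~$d\alpha = dt/|\xi(t)|_t$. Thus
\begin{equation} \label{ellf}
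\ell_f(x,\xi) = \int_I \frac{f(t,x(t))}{2\, |\xi(t)|_t}\, dt \:, \qquad
c(f) = \frac{1}{n\, (2\pi)^n} \int_{S^*X} \ell_f^{\,n} \:.
\end{equation}
The flow is homogeneous, preserves~$dx\, d\xi$ and changes~$|\xi|$ by a bounded factor. So~$\ell_f \leq C/|\xi|_0$, and integrating over a shell in~$\xi$ gives
\begin{equation} \label{ccont}
C^{-1} \|f\|_{L^1} \leq \int_{S^*X} \ell_f \:, \qquad
|c(f) - c(f')| \leq C \int_{S^*X} |\ell_f - \ell_{f'}| \leq C\, \|f-f'\|_{L^1} \:.
\end{equation}

\subsection{Representation of $K_f$ on the Initial Data}
Let~$\Psi^m$ denote the pseudodifferential operators of order~$m$ on~$X$. Let~$\B^m \supset \Psi^m$ denote all operators which are bounded from~$H^r$ to~$H^{r-m}$ for every real~$r$. All bounds are understood to be uniform in~$t \in I$.

Fix a smooth density~$dx$ on~$X$ and write the volume measure of~$Z$ as~$\rho\, dt\, dx$. In terms of~$v = \rho^{1/2} \phi$, the field equation reads
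\[ \ddot v + A(t)\, v = 0 \:. \]
Here~$A(t)$ is a differential operator with principal symbol~$|\xi|_t^2$, self-adjoint on~$L^2(X,dx)$. We choose a constant~$A_0$ with~$A + A_0 \geq 1$ and set
\[ B(t) = (A(t)+A_0)^{1/4} \:, \qquad E = B^2 \:, \qquad \Lambda = E(0) \:. \]
By Seeley's construction~\cite{seeley}, $B^{\pm 1}$ are smooth families of classical elliptic operators in~$\Psi^{\pm 1/2}$. We describe a solution by~$\psi = (\psi_+, \psi_-) \in \Hs := L^2(X) \oplus L^2(X)$, where
\[ \psi_\pm = \tfrac{1}{\sqrt2} \big( Bv \pm i B^{-1} \dot v \big) \:, \qquad
v = L \psi := \tfrac{1}{\sqrt 2}\, B^{-1} (\psi_+ + \psi_-) \:. \]
With~$\sigma = \diag(1,-1)$, the conserved product in~\eqref{products} is~$\la \psi, \sigma \psi' \ra$. Differentiating~$\psi_\pm$ and using~$[\dot B, B^{-1}] \in \Psi^{-1}$, we find
\begin{equation} \label{system}
\dot\psi = (-i\sigma E + \mathscr{R})\, \psi \:, \qquad
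\mathscr{R} \equiv \mathscr{R}_0 := \dot B B^{-1} \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} \mod \Psi^{-1} \:.
\end{equation}
By the energy estimates (see~\cite[Chapter~7, \S7]{taylor}), the evolution operator~$\U(t)$ from time~$0$ to time~$t$ and its inverse lie in~$\B^0$. The conservation law says that~$\U^* \sigma \U = \sigma$. We define
\[ T(t) = L(t)\, \U(t) \in \B^{-1/2} \:, \qquad (T_f \psi)(t) = f(t)^{1/2}\, T(t) \psi \:, \]
and, for any bounded real function~$w$ on~$Z$,
\begin{equation} \label{Sdef}
S_w = \int_I T(t)^*\, w(t)\, T(t)\, dt \:.
\end{equation}
Then~$S_f = T_f^* T_f$, and~$\sigma S_f$ represents the second product in~\eqref{products} with respect to the first. It is thus the scalar analog of the signature operator in~\cite{FM}.

\begin{Prp} \label{prpfactor}
On~$Z$, the operator~$i\Delta$ has the kernel~$T(t)\, \sigma\, T(t')^*$. In particular,
\[ K_f = T_f\, \sigma\, T_f^* \]
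is compact and self-adjoint. Its spectrum is invariant under~$\lambda \mapsto -\lambda$.
\end{Prp}
\begin{proof}
The kernel of~$i\Delta$ maps~$y \in C^\infty(X)$ to the solution with~$v(t')=0$ and~$\dot v(t') = -iy$. This means that~$\psi(t') = \sigma L(t')^* y$. Hence the kernel equals
\[ L(t)\, \U(t)\, \U(t')^{-1} \sigma L(t')^* = T(t)\, \sigma\, T(t')^* \:. \]
The operator~$T_f$ is compact because~$T_f \Lambda^{1/2}$ is bounded. Since~$\Delta$ is real, complex conjugation anti-commutes with~$K_f$.
\end{proof}

For a bounded operator~$G$, let~$\nu(s,G)$ be the dimension of the spectral subspace of~$|G|$ for~$(s,\infty)$. We will often use Ky Fan's inequalities, by which
\[ \nu(s+s', G+G') \quad \text{and} \quad \nu(ss', GG') \quad \text{are at most} \quad \nu(s,G) + \nu(s',G') \:. \]
Let~$T_\pm$ be the restrictions of~$T_f$ to the two summands of~$\Hs$. The blocks of~$S_f$ are then~$S_{++} = T_+^* T_+$, $S_{-+} = T_-^* T_+$, and so on. The next lemma deals with the indefiniteness of~$\sigma$.

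\begin{Lemma} \label{lemmacompare}
For~$s>0$ and~$0<\eps<1$,
\[ N_f(s) \leq \nu(s,S_{++}) \:, \qquad N_f\big((1-\eps^2)\,s\big) \geq \nu(s,S_{++}) - \nu(\eps s, S_{-+}) \:. \]
\end{Lemma}
\begin{proof}
The first inequality follows from~$K_f = T_+ T_+^* - T_- T_-^* \leq T_+ T_+^*$. For the second, note that a vector~$u = T_+ y$ satisfies
\begin{equation} \label{trial}
\la u, K_f u \ra = \|S_{++} y\|^2 - \|S_{-+} y\|^2 \:, \qquad \|u\|^2 = \la y, S_{++} y \ra \:.
\end{equation}
The spectral subspace of~$S_{++}$ for~$(s,\infty)$ has a subspace of codimension at most~$\nu(\eps s, S_{-+})$ on which~$\|S_{-+} y\| \leq \eps s \|y\| \leq \eps \|S_{++} y\|$. For~$y \neq 0$ in this subspace, we have~$u \neq 0$ and~$\la u, K_f u \ra > (1-\eps^2)\, s\, \|u\|^2$. The min-max principle gives the claim.
\end{proof}

\subsection{An Estimate in Terms of the Volume}
In~\cite{FM}, the square of the Hilbert-Schmidt norm of the signature operator is a multiple of the volume. Here~$S_f$ is in general not Hilbert-Schmidt, but a similar bound holds for~$T_f$ in each frequency band. Let~$\Pi_{\leq r}$, $\Pi_{(r,R]}$ and~$\Pi_{>R}$ be the spectral projections of~$\Lambda$. Weyl's law for~$A(0)$ and the order of~$T$ give
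\begin{equation} \label{basic}
\operatorname{rank} \Pi_{\leq r} \leq C r^n \:, \qquad \|T_f\, \Pi_{>R}\|^2 \leq C_0/R \qquad \text{for all } r,R>0 \:.
\end{equation}

\begin{Prp} \label{prpvolume}
If~$|w| \leq 1$, then for all~$s>0$,
\[ \nu(s,S_w) \leq C\, \|w\|_{L^1}^{\frac{n}{n+1}}\, s^{-n} \:. \]
In particular, $\nu(s,S_f) \leq C s^{-n}$ for all weights.
\end{Prp}
\begin{proof}
Splitting~$w$ into its positive and negative parts, we may assume that~$w$ is a non-zero weight. Set~$R = 4C_0/s$ and~$r = \theta/s$ with~$\theta>0$. Let~$\psi$ be a unit vector in the image of~$\Pi = \Pi_{(r,R]}$, where~$\Pi=0$ if~$r \geq R$. Then
\[ \|T(t)\psi\|_{L^2} \leq C r^{-1/2} \:, \qquad \|T(t)\psi\|_{H^n} \leq C R^n r^{-1/2} \:. \]
The interpolation inequality~$\|v\|_{L^\infty}^2 \leq C \|v\|_{L^2} \|v\|_{H^n}$ shows that the functional~$\psi \mapsto (T(t) \Pi \psi)(x)$ has squared norm at most~$C R^n/r$. Integrating against~$w$, we obtain
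\[ \|T_w \Pi\|_{\rm HS}^2 \leq C\, \|w\|_{L^1}\, R^n / r \:. \]
Since~$\|T_w \Pi_{>R}\| \leq \sqrt{s}/2$, it follows that
\[ \nu(s,S_w) = \nu(\sqrt s, T_w) \leq C r^n + \frac{4}{s}\, \|T_w \Pi\|_{\rm HS}^2
\leq C s^{-n} \Big( \theta^n + \frac{\|w\|_{L^1}}{\theta} \Big) . \]
We choose~$\theta^{n+1} = \|w\|_{L^1}$.
\end{proof}

\subsection{Smooth Weights}
A weight is called {\em smooth} if it lies in~$C^\infty(Z)$. It need not vanish on~$\partial Z$. For~$f \in C^\infty(Z)$, let~$Q_f \in \Psi^{-1}$ be obtained from~$\ell_f$ by a fixed linear quantization, after cutting off near the zero section.

\begin{Prp} \label{prpsmooth}
If~$f \in C^\infty(Z)$, then~$S_{++} - Q_f$ and~$S_{-+}$ lie in~$\B^{-2}$. Moreover, there is an integer~$p$ such that for all such~$f$,
\begin{equation} \label{smoothbound}
\|(S_{++} - Q_f) \Lambda^2\| + \|S_{-+} \Lambda^2\| \leq C\, \|f\|_{C^p} \:.
\end{equation}
\end{Prp}
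\begin{proof}
Let~$U_\pm \in \B^0$ be the unitary solutions of~$\dot U_\pm = \mp i E U_\pm$ with~$U_\pm(0)=1$, and set~$\U_0 = \diag(U_+,U_-)$. We first show that
\begin{equation} \label{decouple}
\U - \U_0 \in \B^{-1} \:.
\end{equation}
The operator~$Y = (2i)^{-1} E^{-1} \sigma \mathscr{R}_0 \in \Psi^{-1}$ anti-commutes with~$\sigma$. Therefore
\[ (\partial_t + i\sigma E - \mathscr{R})\, (1+Y)\, \U_0
= \big( \dot Y + i\sigma (EY+YE) - \mathscr{R} - \mathscr{R} Y \big)\, \U_0 \:. \]
The bracket lies in~$\Psi^{-1}$, because~$2i\sigma EY = \mathscr{R}_0$ and~$[E,Y] \in \Psi^{-1}$. Duhamel's formula gives~\eqref{decouple}.

Set~$F = \frac12 B^{-1} f B^{-1} \in \Psi^{-1}$. Inserting~\eqref{decouple} into~\eqref{Sdef}, we find that modulo~$\B^{-2}$,
\[ S_{++} \equiv \int_I U_+^* F U_+ \, dt \:, \qquad S_{-+} \equiv \int_I U_-^* F U_+ \, dt \:. \]
Egorov's theorem (see~\cite[Chapter~7, \S8]{taylor}) states that~$U_+^* F U_+$ lies in~$\Psi^{-1}$, and that its principal symbol is that of~$F$ composed with~$\Phi_t$. By~\eqref{ellf}, the first integral equals~$Q_f$ modulo~$\Psi^{-2}$. For the second integral we set~$G = \frac{i}{2} E^{-1} F \in \Psi^{-2}$. Then
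\[ \partial_t \big( U_-^* G U_+ \big) = U_-^* \big( \dot G - iEG - iGE \big) U_+ \equiv U_-^* F U_+ \mod \B^{-2} \:. \]
So the second integral lies in~$\B^{-2}$, boundary terms included.

Finally, $S_{++}-Q_f$ and~$S_{-+}$ depend linearly on~$f$, and continuously as operators on~$L^2$. By the closed graph theorem, they are also continuous as maps from the Fr\'echet space~$C^\infty(Z)$ to the bounded operators~$H^{-2} \to L^2$. This is~\eqref{smoothbound}.
\end{proof}

\section{Asymptotics of the Counting Function}
\subsection{Slabs and the Sharp Remainder}
The following example, which goes back to~\cite{FV}, shows how much can be expected.

\begin{Example} \label{exsphere} {\bf (The Einstein universe)}
Let~$\Omega = (-\tau,\tau) \times S^n$ with the product metric and a constant potential~$V>0$. On the spherical harmonics of degree~$k$, the kernel of~$i\Delta$ is
\[ -\frac{i}{\omega_k} \big( \sin \omega_k t \, \cos \omega_k t' - \cos \omega_k t\, \sin \omega_k t' \big) \:, \qquad \omega_k^2 = k(k+n-1)+V \:. \]
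The sine and cosine are orthogonal on~$(-\tau,\tau)$. Hence there is one positive eigenvalue for each~$k$, namely
\[ \frac{\tau}{\omega_k} \bigg( 1 - \frac{\sin^2 (2\omega_k \tau)}{(2\omega_k\tau)^2} \bigg)^{1/2} = \frac{\tau}{\omega_k} + O(k^{-3}) \:, \]
and its multiplicity is of order~$k^{n-1}$. So~$N$ has jumps of order~$\lambda^{1-n}$, separated by gaps of order~$\lambda^2$. If~$n=1$ and~$k$ is large, every eigenfunction is a combination of~$e^{\pm ikx}$ at each time, and is thus spread over the whole circle.
\hfill $\Diamond$
\end{Example}

\begin{Thm} \label{thmslab}
If~$\Omega$ is a slab, then~$N(\lambda) = c(\Omega)\, \lambda^{-n} + O(\lambda^{1-n})$ as~$\lambda \searrow 0$.
\end{Thm}
\begin{proof}
By Lemma~\ref{lemmareduce}, we may assume that~$f$ is smooth and strictly positive on~$Z$. Then~$\ell_f>0$, and we can choose a self-adjoint classical elliptic operator~$\Xi \geq 1$ of order one with principal symbol~$1/\ell_f$. H\"ormander's theorem~\cite{hormander} states that the number of its eigenvalues below~$r$ is
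\[ (2\pi)^{-n} \vol\{1/\ell_f < r\} + O(r^{n-1}) = c(f)\, r^n + O(r^{n-1}) \:. \]

Proposition~\ref{prpsmooth} gives~$S_{++} = \Xi^{-1}(1+G)$ with~$G \in \B^{-1}$. On every Sobolev space, $1+G$ is Fredholm of index zero, and its kernel consists of smooth functions. If~$S_{++}y=0$, then~$T_+ y = 0$. The solution with data~$(y,0)$ then vanishes on~$Z$, so~$y=0$. Hence~$(1+G)^{-1} \in \B^0$, and
\[ S_{++}^{-1} - \Xi = -(1+G)^{-1} G\, \Xi \in \B^0 \:. \]
A bounded perturbation shifts the eigenvalues by bounded amounts. Therefore
\begin{equation} \label{sharpS}
\nu(s,S_{++}) = c(f)\, s^{-n} + O(s^{1-n}) \:,
\end{equation}
and Lemma~\ref{lemmacompare} gives the upper bound.

Since~$S_{++}^{-2} \in \B^2$ and~$S_{-+} \in \B^{-2}$, there is a constant~$b$ with~$\|S_{-+}y\|^2 \leq b\, \|S_{++}^2 y\|^2$ for all~$y$. Choose~$s_0>0$ such that~$s - b s^3$ is increasing on~$[0,s_0]$. Let~$y \neq 0$ lie in the spectral subspace of~$S_{++}$ for~$(s,s_0]$. By~\eqref{trial}, the vector~$u = T_+y$ satisfies
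\[ \la u, K_f u \ra \geq \la y, (S_{++}^2 - b\, S_{++}^4)\, y \ra > (s - bs^3)\, \|u\|^2 \:. \]
Thus~$N_f(s-bs^3) \geq \nu(s,S_{++}) - \nu(s_0,S_{++})$. Together with~\eqref{sharpS}, this is the lower bound.
\end{proof}

\subsection{General Regions}
We now come to the main result. Distances refer to an auxiliary Riemannian metric on~$\M$.

\begin{Thm} \label{thmweyl}
Let~$\Omega$ be a relatively compact Borel subset of a globally hyperbolic space-time of dimension~$n+1 \geq 2$.
\begin{itemize}
\item[(i)] With~$c(\Omega)$ as in~\eqref{elldef}, $\;\lim_{\lambda \searrow 0} \lambda^n N(\lambda) = c(\Omega)$.
\item[(ii)] Suppose that for some~$\delta>0$, the $r$-neighborhood of~$\partial\Omega$ has volume~$O(r^\delta)$ as~$r \searrow 0$. Then there is~$\kappa>0$ with
\[ N(\lambda) = c(\Omega)\, \lambda^{-n} + O(\lambda^{-n+\kappa}) \:. \]
This applies to every open causally convex region.
\end{itemize}
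\end{Thm}

The proof needs a trace formula whose error is polynomial in the weight. We use the semiclassical calculus with parameter~$\lambda \in (0,1]$ and a fixed linear quantization~$\Op_\lambda$ (see~\cite[Chapter~14]{zworski}). By an {\em observable with symbol~$a$} we mean a family
\[ W_\lambda = \Op_\lambda(a + \lambda a_\lambda) + O(\lambda^\infty) \:. \]
Here~$a$ and the~$a_\lambda$ are supported in a fixed compact subset of~$T^*X \setminus 0$, the~$a_\lambda$ are bounded in~$C^\infty$, and the error is smoothing. On a non-compact manifold we also require the kernels to have a common compact support. For example, if~$\vartheta \in C^\infty_0((0,\infty))$, then~$\vartheta(\lambda\Lambda)$ is an observable with symbol~$\vartheta(|\xi|_0)$.

Let~$\|\cdot\|_1$ be the trace norm. For~$b$ supported in a fixed compact subset of~$T^*X \setminus 0$, the composition and trace formulas of the calculus give
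\begin{equation} \label{calculus}
\begin{gathered}
\big\| \lambda^{-1} Q_f \Op_\lambda(b) - \Op_\lambda(\ell_f b) \big\|_1 + \lambda^{-1} \big\| \Lambda^{-2} \Op_\lambda(b) \big\|_1 = O(\lambda^{1-n}) \:, \\
\tr \Op_\lambda(b) = (2\pi\lambda)^{-n} \int b \, dx\, d\xi + O(\lambda^{1-n}) \:.
\end{gathered}
\end{equation}
The implied constants are at most~$C (1+\|f\|_{C^p}) \|b\|_{C^p}$ for some fixed~$p$.

\begin{Lemma} \label{lemmatrace}
For every observable~$W_\lambda$ with symbol~$a$, there are constants~$C$ and~$p$ such that for all smooth weights~$f$, all~$\varphi \in C^\infty_0(\R)$ and all~$\lambda \in (0,1]$,
\begin{multline*}
\bigg| \lambda^n \tr \big( \varphi(S_{++}/\lambda)\, W_\lambda \big) - \frac{1}{(2\pi)^n} \int \varphi(\ell_f)\, a\, dx\, d\xi \bigg| \\
\leq C \lambda\, (1+\|f\|_{C^p})^p \int |\hat\varphi(z)|\, (1+|z|)^p\, dz \:.
\end{multline*}
\end{Lemma}
\begin{proof}
Since~$\|W_\lambda - \Op_\lambda(a)\|_1 = O(\lambda^{1-n})$, we may assume that~$W_\lambda = \Op_\lambda(a)$. For~$z \in \R$ set~$b_z = e^{iz\ell_f} a$. Then
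\[ \partial_z \Big( e^{-izS_{++}/\lambda} \Op_\lambda(b_z) \Big)
= -i\, e^{-izS_{++}/\lambda} \Big( \lambda^{-1} S_{++} \Op_\lambda(b_z) - \Op_\lambda(\ell_f b_z) \Big) . \]
Each $C^k$-norm of~$b_z$ is bounded by a polynomial in~$|z|$ and~$\|f\|_{C^k}$. We estimate the right side by~\eqref{smoothbound} and~\eqref{calculus} and integrate in~$z$. For large enough~$p$, this gives
\[ \big\| e^{izS_{++}/\lambda} \Op_\lambda(a) - \Op_\lambda(b_z) \big\|_1 \leq C \lambda^{1-n} (1+\|f\|_{C^p})^p (1+|z|)^p \:. \]
Now take the trace, use~\eqref{calculus} once more, and integrate against~$\hat\varphi(z)/2\pi$.
\end{proof}

\begin{Lemma} \label{lemmamain}
There are constants~$C$ and~$p$ with the following property. Let~$0<\eps \leq 1/2$, let~$f$ be a weight, and let~$f'$ be a smooth weight with~$\|f-f'\|_{L^1} \leq \eps^{2n+2}$. Set~$m = 1+\|f'\|_{C^p}$. Then
\[ |\lambda^n N_f(\lambda) - c(f)| \leq C \eps \qquad \text{whenever } 0 < \lambda \leq (\eps/m)^p \:. \]
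\end{Lemma}
\begin{proof}
Write~$S = S_f$ and~$S' = S_{f'}$. We take~$p$ at least as large as the exponents in~\eqref{smoothbound} and in Lemma~\ref{lemmatrace}, and fix it at the end. We first show that for some~$p_1 \geq 3$, independent of~$p$,
\begin{equation} \label{step1}
|s^n\, \nu(s,S'_{++}) - c(f')| \leq C\eps \qquad \text{if } s \leq (\eps/m)^{p_1} \:.
\end{equation}
Choose~$\varphi$ with values in~$[0,1]$, supported in~$[1,2/\eps]$, equal to one on~$[1+\eps,1/\eps]$, and with~$|\varphi^{(k)}| \leq C_k \eps^{-k}$. By Proposition~\ref{prpvolume} and the homogeneity of~$\ell_{f'}$,
\begin{gather}
\nu\big((1+\eps)s, S'_{++}\big) - C\eps s^{-n} \leq \tr \varphi(S'_{++}/s) \leq \nu(s,S'_{++}) \:, \label{sandwich} \\
\frac{1}{(2\pi)^n} \int \varphi(\ell_{f'}/s)\, dx\, d\xi = s^{-n} \big( c(f') + O(\eps) \big) \:. \label{classical}
\end{gather}

Fix a non-negative~$\vartheta \in C^\infty_0((1/2,2))$ with~$\sum_{R \in 2^{\mathbb Z}} \vartheta(r/R) = 1$ for~$r>0$. Let~$\Theta(r)$ be the part of this sum with~$\eps/s \leq R \leq 1/(\eps s)$. Then~$\Theta=1$ on~$[2\eps/s, 1/(2\eps s)]$. We claim that inserting~$\Theta(\Lambda)$ into the trace in~\eqref{sandwich} changes it by~$O(\eps s^{-n})$. For the low frequencies, this follows from the rank bound in~\eqref{basic}. For the high frequencies, let~$y$ be a unit eigenvector of~$S'_{++}$ with eigenvalue larger than~$s$. Then~\eqref{basic} gives
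\[ \|\Pi_{>1/(2\eps s)}\, y\|^2 \leq s^{-1}\, \|T_{f'}\, \Pi_{>1/(2\eps s)}\|^2 \leq C \eps \:, \]
and there are at most~$Cs^{-n}$ such eigenvectors in an orthonormal basis. This proves the claim. Since~$\ell_{f'} \leq C/|\xi|_0$, inserting~$\Theta(|\xi|_0)$ into the integral in~\eqref{classical} also causes an error~$O(\eps s^{-n})$.

To each term of~$\Theta$ we apply Lemma~\ref{lemmatrace}, with the parameter~$1/R \leq 1$, the observable~$\vartheta(\Lambda/R)$ and the function~$\varphi(\,\cdot\,/(sR))$. Because~$\eps \leq sR \leq 1/\eps$, the Fourier integral of this function in the lemma is bounded by a fixed power of~$1/\eps$. After rescaling~$\xi$ and summing over~$R$, we obtain for large enough~$p_1$
\[ \bigg| \tr \big( \varphi(S'_{++}/s)\, \Theta(\Lambda) \big) - \frac{1}{(2\pi)^n} \int \varphi(\ell_{f'}/s)\, \Theta(|\xi|_0)\, dx\, d\xi \bigg|
\leq C s^{1-n} \Big( \frac{m}{\eps} \Big)^{p_1-1} . \]
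The right side is at most~$C\eps s^{-n}$. Together with~\eqref{sandwich} and~\eqref{classical}, this proves~\eqref{step1}.

Next, for the same range of~$s$, Proposition~\ref{prpvolume} and~\eqref{smoothbound} yield
\begin{align*}
\nu(\eps s/2, S-S') &\leq C \eps^{2n} (\eps s)^{-n} \leq C \eps s^{-n} \:, \\
\nu(\eps s/2, S'_{-+}) &\leq C \big( m/(\eps s) \big)^{n/2} \leq C \eps s^{-n} \:,
\end{align*}
where the last step uses~$p_1 \geq 3$. We combine these bounds with~\eqref{step1}, \eqref{ccont} and Ky Fan's inequality. If~$p > p_1$ and~$s \leq \frac43 (\eps/m)^p$, the result is
\[ |s^n\, \nu(s,S_{++}) - c(f)| \leq C\eps \:, \qquad s^n\, \nu(\eps s, S_{-+}) \leq C \eps \:. \]
It remains to apply Lemma~\ref{lemmacompare} with~$s=\lambda$ and with~$s = \lambda/(1-\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmweyl}]
Every weight is an $L^1$-limit of smooth weights. So~(i) follows from Lemmas~\ref{lemmareduce} and~\ref{lemmamain}.

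For~(ii), mollify~$\chi_\Omega$ in local charts at the scale~$r$ and multiply by~$\beta^2$. This gives a smooth weight~$f'$ with~$\|f-f'\|_{L^1} = O(r^\delta)$ and~$\|f'\|_{C^p} = O(r^{-p})$. Let~$r$ be a small multiple of~$\eps^{(2n+2)/\delta}$. Then~$m$ is bounded by a power of~$1/\eps$. Hence Lemma~\ref{lemmamain} applies with~$\eps = \lambda^\kappa$ if~$\kappa$ and~$\lambda$ are small enough.

An open causally convex set satisfies~$\Omega = I^+(\Omega) \cap I^-(\Omega)$. Its boundary is therefore a compact subset of~$\partial I^+(\Omega) \cup \partial I^-(\Omega)$. These achronal boundaries are locally Lipschitz hypersurfaces (see~\cite[Proposition~6.3.1]{HE}), so the hypothesis holds with~$\delta=1$.
\end{proof}

Taking differences, we obtain the conjecture in its original form as a statement on the density.

\begin{Corollary} \label{cordensity}
Let~$c(\Omega)>0$. Let~$\kappa$ be as in Theorem~\ref{thmweyl}~(ii), or~$\kappa=1$ for a slab. If~$h/\lambda \to 0$ and~$h/\lambda^{1+\kappa} \to \infty$, then
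\[ \frac{N(\lambda) - N(\lambda+h)}{h} \sim n\, c(\Omega)\, \lambda^{-n-1} \:. \]
\end{Corollary}
\noindent By Example~\ref{exsphere}, this fails in general for intervals of length~$h \sim \lambda^2$.

\subsection{Computation of $c(\Omega)$: Dimension and Volume}
\begin{Prp} \label{prpcoeff}
Let~$\Omega$ be a region of positive volume.
\begin{itemize}
\item[(i)] We have~$0<c(\Omega)<\infty$ and~$\lambda_j \sim (c(\Omega)/j)^{1/n}$. Thus the spectrum determines the dimension, and~$K_\Omega$ is Hilbert-Schmidt only if~$n=1$.
\item[(ii)] If~$n=1$, then~$c(\Omega) = \mu(\Omega)/2\pi$.
\item[(iii)] For the diamond~$|t|+|x|<R$ in~$\R^{1,n}$,
\[ c(\Omega) = \frac{n!\; \Gamma\big(\frac{n+1}{2}\big)}{4^n\, \Gamma\big(\frac n2+1\big)^2\, \Gamma\big(\frac{3n+1}{2}\big)}\, R^{2n} \:. \]
\end{itemize}
\end{Prp}
\begin{proof}
Part~(i) follows from~\eqref{ellf}, \eqref{ccont} and Theorem~\ref{thmweyl}.

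For~(ii), choose a function~$G \geq 0$ on~$T^*X \setminus 0$ with~$\int_0^\infty G(x,r\xi)\, dr/r = 1$. By homogeneity, $G \circ \Phi_t^{-1}$ has the same property, and
\[ \vol\{\ell_f>1\} = \int \ell_f\, G\, dx\, d\xi = \int_I dt \int \frac{f(t,x)}{2|\xi|_t}\, (G \circ \Phi_t^{-1})\, dx\, d\xi \:. \]
As~$|\xi|_t = |\xi|/\rho$, each half of a fiber contributes~$f\rho/2$. The total is~$\int f \rho\, dt\, dx$, which equals~$\mu(\Omega)$ because~$f = \beta^2 \chi_\Omega$.

For~(iii), we may take~$R=1$ by scaling. Write~$x = s\omega+y$ with~$y \perp \omega$. For~$|x|<1$ one finds~$\mathfrak{t}(x,\omega) = 1 - |y|^2/(1-s^2)$. Hence
\[ \int \mathfrak{t}^n\, dx = \int_{-1}^1 (1-s^2)^{\frac{n-1}{2}} ds \int_{|z|<1} (1-|z|^2)^n\, d^{n-1}z
= \frac{\pi^{n/2}\, n!\; \Gamma\big(\frac{n+1}{2}\big)}{\Gamma\big(\frac n2+1\big)\, \Gamma\big(\frac{3n+1}{2}\big)} \:, \]
which we insert into the formula for~$c(\Omega)$ in~\eqref{cmink}.
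\end{proof}

For~$n=1,2,3$, part~(iii) gives~$R^2/\pi$, $R^4/30$ and~$R^6/(144\pi)$, the values predicted in~\cite{JY}. Part~(ii) is special to surfaces. In Example~\ref{exsphere}, the coefficient is proportional to~$\tau^n$, whereas the volume is proportional to~$\tau$.

\section{Distribution of the Eigenfunctions}
Let~$u_j$ be orthonormal eigenfunctions of~$K_\Omega$ for the eigenvalues~$\lambda_j>0$. Each of them extends to a solution on all of~$\M$, namely
\[ \phi_j = \lambda_j^{-1}\, i\Delta\, (\chi_\Omega u_j) \:. \]
By Proposition~\ref{prpfactor}, its restriction to a spacelike Cauchy surface~$\Sigma$ is square integrable. We test this restriction with observables on~$T^*\Sigma \setminus 0$, which is the space of null geodesics.

\begin{Thm} \label{thmeigen}
Let~$\Omega$ be any region, and let~$W_\lambda$ be an observable on~$\Sigma$ with symbol~$a$. Then for every~$\varphi \in C^\infty_0((0,\infty))$,
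\[ \lim_{\lambda \searrow 0} \lambda^n \sum_j \varphi\Big(\frac{\lambda_j}{\lambda}\Big)\, \la \phi_j, W_\lambda\, \phi_j \ra_{L^2(\Sigma)}
= \frac{1}{(2\pi)^n} \int_{\{\ell>0\}} \frac{\varphi(\ell)}{2\,|\xi|\,\ell}\; a \; dx\, d\xi \:, \]
where~$|\xi|$ refers to the metric induced on~$\Sigma$.
\end{Thm}

\noindent The same function~$\varphi$ is evaluated on the eigenvalues on the left and on~$\ell$ on the right. This is the correspondence proposed in~\cite{JY}. The denominator comes from the normalization: in Minkowski space, $2|\xi|\ell$ is the time which the ray spends in~$\Omega$.

We apply Lemma~\ref{lemmareduce}, choosing~$\mathscr{C}$ so large that~$W_\lambda$ is supported in it. This multiplies~$\phi_j$ by~$\beta^{(n-1)/2}$, the volume form of~$\Sigma$ by~$\beta^{-n}$, and~$|\xi|$ by~$\beta$. So~$a$ is replaced by~$\beta a$, and~$a/|\xi|$ does not change. It thus suffices to prove the theorem for~$K_f$.

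Choose smooth weights~$f_k \to f$ in~$L^1$, and let~$D_k = D_k^+ \oplus D_k^-$ be the block diagonal part of~$S_{f_k}$. We compare operators by a version of convergence in measure (cf.~\cite{FK}). For a family~$G = (G_{k,\lambda})$ of bounded operators, set
\[ d(s,G) = \limsup_{k \to \infty}\; \limsup_{\lambda \searrow 0}\; \lambda^n\, \nu(s, G_{k,\lambda}) \:. \]
We call~$G$ {\em tame} if~$d(s,G) \to 0$ as~$s \to \infty$, and {\em negligible} if~$d(s,G)=0$ for all~$s>0$. We write~$G \approx G'$ if~$G-G'$ is negligible. Uniformly bounded families are tame. By Ky Fan's inequalities, negligible families are stable under sums and under multiplication by tame ones. We set
\[ \hat K = K_f/\lambda \:, \qquad \hat D = \sigma D_k/\lambda \:, \qquad \hat T = \lambda^{-1/2}\, T_f \:, \qquad \hat L = \lambda^{-1/2} L(0) \:. \]

\begin{Lemma} \label{lemmainter}
The families~$\hat T$ and~$\hat L$ are tame, and~$\hat T^* \hat T \approx D_k/\lambda$. For every continuous function~$F$ on~$\R$ vanishing at infinity,
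\[ F(\hat K)\, \hat T \approx \hat T\, F(\hat D) \:. \]
\end{Lemma}
\begin{proof}
Both~$T_f \Lambda^{1/2}$ and~$L(0) \Lambda^{1/2}$ are bounded. By~\eqref{basic}, $d(s,\hat T)$ and~$d(s,\hat L)$ are therefore~$O(s^{-2n})$. Next, $(S_f - S_{f_k})/\lambda$ is negligible by Proposition~\ref{prpvolume}. So is~$(S_{f_k} - D_k)/\lambda$, because Proposition~\ref{prpsmooth} gives~$\nu(s\lambda, S_{f_k}-D_k) \leq C_k (s\lambda)^{-n/2}$. This shows that~$\hat T^* \hat T \approx D_k/\lambda$. Hence
\[ \hat K \hat T - \hat T \hat D = \hat T \sigma\, (S_f - D_k)/\lambda \approx 0 \:. \]
Both~$\hat K$ and~$\hat D$ are self-adjoint. Multiplying by their resolvents from the left and right, we obtain the claim for~$F(x) = (x-z)^{-1}$ with~$z \notin \R$. Linear combinations of these functions are dense in the supremum norm. Changing~$F$ by at most~$\eps$ changes either side by a family~$G$ with~$d(s,G) \leq d(s/\eps, \hat T)$, and this tends to zero with~$\eps$.
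\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmeigen}]
Set~$F(x) = \varphi(x)/x^2$ and~$\varphi_1(x) = \varphi(x)/x$, both extended by zero to~$x \leq 0$. By Proposition~\ref{prpfactor}, the restriction of~$\phi_j$ to~$t=0$ is~$\lambda_j^{-1} L(0)\, \sigma T_f^* u_j$. So the sum in the theorem equals~$\tr(\Gamma W_\lambda)$ with
\[ \Gamma = \hat L \sigma\, \hat T^* F(\hat K)\, \hat T\, \sigma \hat L^* \:. \]
Since~$D_k^- \geq 0$, Lemma~\ref{lemmainter} gives
\[ \hat T^* F(\hat K)\, \hat T \approx (D_k/\lambda)\, F(\hat D) = \varphi_1(D_k^+/\lambda) \oplus 0 \:, \]
and therefore
\[ \Gamma \approx \Gamma_k := \tfrac12\, (\lambda\Lambda)^{-1/2}\, \varphi_1(D_k^+/\lambda)\, (\lambda\Lambda)^{-1/2} \:. \]

In order to pass to traces, choose~$J = \vartheta(\lambda\Lambda)$ with~$\vartheta \in C^\infty_0((0,\infty))$ real and such that~$W_\lambda - J W_\lambda J = O(\lambda^\infty)$ in trace norm. This error does not contribute, because~$\|\Gamma\| + \|\Gamma_k\| = O(\lambda^{-2})$. The cutoff~$J$ commutes with~$B(0)$ and restricts to frequencies of order~$1/\lambda$. By~\eqref{basic}, $J \hat L \sigma \hat T^*$ is therefore uniformly bounded. Hence~$G = J(\Gamma - \Gamma_k)J$ is negligible, is bounded uniformly in~$k$ and~$\lambda$, and has rank at most~$C\lambda^{-n}$. For every~$s>0$,
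\[ \lambda^n \|G\|_1 \leq C s + C \lambda^n\, \nu(s,G) \:. \]
It follows that~$\lambda^n \tr((\Gamma - \Gamma_k) W_\lambda)$ tends to zero if first~$\lambda \searrow 0$ and then~$k \to \infty$.

Finally, $\frac12 (\lambda\Lambda)^{-1/2}\, W_\lambda\, (\lambda\Lambda)^{-1/2}$ is an observable with symbol~$a/(2|\xi|_0)$. Lemma~\ref{lemmatrace} thus gives
\[ \lim_{\lambda \searrow 0} \lambda^n \tr(\Gamma_k W_\lambda) = \frac{1}{(2\pi)^n} \int \varphi_1(\ell_{f_k})\, \frac{a}{2|\xi|_0}\, dx\, d\xi \:. \]
By~\eqref{ccont}, $\ell_{f_k}$ converges to~$\ell_f$ in~$L^1$ on the support of~$a$. As~$\varphi_1$ is Lipschitz, the limit~$k \to \infty$ yields the stated formula.
\end{proof}

\end{document}
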